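\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{remark}

\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\VPSPACE}{\mathsf{VPSPACE}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\SPACE}{\mathsf{SPACE}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
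\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\ve}{\mathbf{e}}

\title{A Short Proof that Succinct Hitting Sets Imply Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Tengse showed that, under the Generalized Riemann Hypothesis, $\VP$-succinct hitting sets for $\VP$ force either $\VP\neq\VNP$ or a strong separation of uniform $\NC^1$ from uniform constant-depth threshold circuits. We give a short proof of their theorem, with a slightly stronger conclusion.

The argument needs an equation for $\VP$ whose coefficients can be computed in small space. We read one off from a classical recurrence: if $B$ is singular, then the last nonzero term of $X_0=I$, $X_j=jBX_{j-1}-\tr(BX_{j-1})I$ has its columns in the kernel of $B$. This replaces the rank extractor, Cramer's rule and the branching program for the determinant. The class $\VPSPACE$ and its characterization by projection gates are not needed either.
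\end{abstract}

\section{Introduction}

One way to show that a polynomial is hard is to find an algebraic relation that the coefficients of all easy polynomials obey, and that its own coefficients violate. Counting dimensions shows that such relations exist. The count does not tell us whether any of them is easy to compute.

\subsection*{Algebraic Natural Proofs}

Forbes, Shpilka and Volk~\cite{FSV18} and Grochow, Kumar, Saks and Saraf~\cite{GKSS17} turned this issue into an algebraic version of the natural proofs framework of Razborov and Rudich~\cite{RR97}.

We work over $\C$. Throughout, $d=d(n)$ is a polynomially growing degree bound,\footnote{That is, $n^{\Omega(1)}\le d(n)\le n^{O(1)}$. This is the regime of~\cite{CT}, in which $n$ is polylogarithmic in $N$.} and $N=\binom{n+d}{n}$ is the length of the coefficient vector of an $n$-variate polynomial of degree at most $d$. An \emph{equation for size $s$} is a nonzero $N$-variate polynomial that vanishes on the coefficient vectors of all such polynomials with circuits of size at most $s$.

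For a class $\mathcal D$, we say that $\VP$ \emph{admits $\mathcal D$-natural proofs} if, for every $d$, some family $\{A_N\}\in\mathcal D$ of nonzero polynomials has the following property: for each $\{f_n\}\in\VP$ of degree at most $d$, the polynomial $A_N$ vanishes on the coefficient vector of $f_n$ once $n$ is large. The complexity of $A_N$ is always measured in terms of $N$.

\subsection*{Succinct Hitting Sets}

The same two works identify the obstacle to such proofs: coefficient vectors of easy polynomials might hit every efficient test.

\begin{definition}\label{def:hsg}
We say that \emph{$\VP$-succinct hitting set generators exist for $\VP$} if the following holds for some $d$. For every constant $b$ there is a family $\{H_n(\vx,\vz)\}\in\VP$, of degree at most $d$ in $\vx=(x_1,\dots,x_n)$, such that for infinitely many $n$, no nonzero polynomial of size and degree at most $N^b$ vanishes on the coefficient vectors of all the specializations $H_n(\vx,\alpha)$.
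\end{definition}

Chatterjee and Tengse~\cite{CT} showed that this obstacle would itself yield lower bounds.

\subsection{Our contributions}

We give a simpler proof of their main theorem.

\begin{restatable}[Chatterjee and Tengse]{theorem}{MainTheorem}\label{thm:main}
Suppose that the Generalized Riemann Hypothesis (GRH) holds and that $\VP$-succinct hitting set generators exist for $\VP$. Then one or both of the following hold.
\begin{enumerate}
\item $\VP\neq\VNP$.
\item For every $\ell(m)=o(1)$, some family $\{h_m\}$ in uniform $\NC^1$ has no uniform constant-depth threshold circuits of size at most $\exp(\exp(\log^{\ell(m)}m))$. Uniformity means $\mathsf{DLOGTIME}$-uniformity relative to the circuit size.
\end{enumerate}
In addition, if $\VP$ admits no $\VNP$-natural proofs, then $\PTIME\neq\SPACE(\log^{\log^*n}n)$.
\end{restatable}

\begin{remark}
The proof gives a little more than this.
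\begin{enumerate}
\item In the second alternative, a single family works with a \emph{constant} $\varepsilon>0$ in place of $\ell(m)$. As in~\cite{CT}, the size bound is exceeded for infinitely many $m$.
\item For the last assertion, which does not use GRH, we get $\SPACE(\log^k n)\not\subseteq\PTIME/\mathsf{poly}$ for some constant $k$.
\end{enumerate}
\end{remark}

All the algebra is in the next statement, a variant of~\cite[Theorem~1.4]{CT}. Write $\size_L(t)$ for the boolean circuit complexity of a language $L$ at length $t$.

\begin{restatable}[Equations from one language]{theorem}{EquationsTheorem}\label{thm:eq}
There is a language $L\in\PSPACE$ with the following property. If $\size_L(t)\le 2^{t^{o(1)}}$, then for every $d$ there are $s(n)=n^{\omega(1)}$ and $\{A_N\}\in\VNP$ such that $A_N$ is an equation for size $s(n)$ for all large $n$.
\end{restatable}

\subsection{Proof Overview}

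\subsubsection*{Upper bound on the equations}

Take a straight-line program of length $s$ with indeterminate constants, and look at the first $M=s^4$ coefficients of its output. The $2^M$ products of subsets of these coefficients lie in a space of dimension $2^{O(s^3)}$. So any nonzero kernel vector of a certain singular integer matrix $B$ gives an equation.

To find such a vector, start from the identity matrix and apply the maps $X\mapsto jBX-\tr(BX)I$ for $j=1,2,\dots$, stopping just before the result becomes zero. These maps are \emph{linear} in $X$, so they can be composed along a balanced tree. The entire construction is then $\poly(s)$ rounds of school arithmetic, and it fits in space $\poly(s)$. The language $L$ lists the bits of the answer.

\subsubsection*{Lower bounds from hitting set generators}

If equations in $\VNP$ are ruled out, then $L$ needs circuits of size $2^{t^\delta}$ for some $\delta>0$. Padding $L$ to two different lengths gives the two boolean conclusions.

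\subsubsection*{Comparison with earlier proofs}

The outline of counting dimensions, solving in small space and padding is that of Chatterjee and Tengse. Kumar and Volk~\cite{KV20} had earlier used a dimension count and small-space linear algebra to obtain equations for small linear circuits. Our simplification lies in how the outline is carried out.

In~\cite{CT}, the first dependency among the columns is isolated, a rank extractor compresses the rows, and Cramer's rule expresses the equation as a determinant. The matrix is encoded by a circuit, then the Mahajan--Vinay branching program for its determinant is encoded, and that program is evaluated with projection gates. The equivalence of two definitions of $\VPSPACE$ finally turns this into a space bound. A boolean alternative is sketched in~\cite[Remark~1.12]{CT}; it keeps the extractor and Cramer's rule, and calls a small-space determinant algorithm.

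Here all of these steps give way to Lemma~\ref{lem:kernel} and matrix multiplication. No theorem on parallel or small-space linear algebra is invoked. Since our count tolerates exponential degree, we also avoid Raz's universal circuits, and we work with coefficients directly instead of passing to evaluations on an interpolating set.

The tools themselves are old. The recurrence is the Faddeev--LeVerrier recurrence with denominators cleared. Its use for eigenvectors is classical (see Gower~\cite{G80}), and Csanky~\cite{C76} based parallel matrix inversion on LeVerrier's method. Programs with indeterminate constants appear in the work of Strassen~\cite{S74} and of Heintz and Schnorr~\cite{HS80}. The passage from bits to $\VNP$ is Valiant's criterion~\cite{V79}, with long coefficients treated as by Koiran and Perifel~\cite{KP09}.

\subsection{Open directions}

We do not know whether the second alternative in Theorem~\ref{thm:main} can be deleted. It would be enough to choose the equations so that $L$ lies in the counting hierarchy. Andrews, Garg and Schost~\cite{AGS26} recently placed Hilbert's Nullstellensatz in that hierarchy by computing resultants. However, the degree of a resultant is exponential in the number of eliminated variables, which is too large for a natural proof.

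\subsection{Organisation of the paper}

Section~\ref{sec:prelim} collects the boolean background. Theorem~\ref{thm:eq} is proved in Section~\ref{sec:ub} and Theorem~\ref{thm:main} in Section~\ref{sec:lb}. Section~\ref{sec:maps}, on which neither depends, recovers the bound of~\cite{CT} for general explicit maps.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. For a tuple $G=(G_1,\dots,G_M)$ we write $G^{\ve}=\prod_iG_i^{e_i}$. The size of an algebraic circuit is its number of wires, and arbitrary complex constants are allowed. The class $\VP$ consists of the families with polynomially bounded arity, degree and size. Summing such a family over all boolean values of some of its variables gives a family in $\VNP$.

\subsection{Boolean classes}

We use two published results, both only in Section~\ref{sec:lb}.

\begin{proposition}[\cite{CKS81,BIS90}]\label{prop:alt}
$\PSPACE$ equals alternating polynomial time, and $\mathsf{DLOGTIME}$-uniform $\NC^1$ equals alternating logarithmic time.
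\end{proposition}

\begin{proposition}[B\"urgisser~\cite{B00}]\label{prop:grh}
Under GRH, if $\VP=\VNP$ over $\C$, then every function in $\#\PTIME$ has boolean circuits of polynomial size.
\end{proposition}

From the uniformity of a threshold circuit with $m$ inputs and size $S$ we need only the following. For $q=\log(S+m)$, gates have names of $O(q)$ bits. In time $\poly(q)$ one can decide whether one gate feeds another, and determine the label of a gate (its type, and its input index or threshold if it has one).

\subsection{Arithmetic in small space}

Fix a parameter $s$. A \emph{table} is a list of $2^{\poly(s)}$ integers, each of $2^{\poly(s)}$ bits. A \emph{round} reads a table and writes another one, using work space $\poly(s)$. In a sequence of rounds, one fixed machine performs them all, given the original short input and the round number. Matrices and polynomials are stored as full lists of entries and coefficients. The following facts are standard.

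\begin{observation}\label{obs:rounds}
\leavevmode
\begin{enumerate}
\item Any bit of the result of $\poly(s)$ successive rounds is computable in space $\poly(s)$.
\item One round can compute signed sums of $2^{\poly(s)}$ products of two table entries. In particular, it can multiply $2^{\poly(s)}$ pairs of matrices or of polynomials.
\end{enumerate}
\end{observation}

\begin{proof}
For the first part, run the last round. Whenever it asks for an input bit, rerun the preceding round and discard all of its output except that bit. The recursion has $\poly(s)$ levels, each holding a work tape and a position counter.

For the second, suppose first that all entries are nonnegative, and compute $\sum_k a_kb_k$ column by column. Column $p$ receives the carry, plus the number of pairs $(k,i)$ for which bit $i$ of $a_k$ and bit $p-i$ of $b_k$ are both $1$. These counts and carries are at most $2^{\poly(s)}$, so they fit in the work space. In general, add the positive and the negative terms separately, then compare and subtract column by column.
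\end{proof}

Such a round takes integers of $\beta$ bits to integers of at most $2\beta+\poly(s)$ bits. Hence the bound of $2^{\poly(s)}$ bits is automatically maintained over $\poly(s)$ rounds.

\section{Upper Bounds for Equations}\label{sec:ub}

\subsection{A kernel vector from a linear recurrence}

\begin{lemma}\label{lem:kernel}
Let $B\in\C^{K\times K}$ be singular. Define
\[
\Lambda_j(X)=jBX-\tr(BX)\,I,\qquad X_0=I,\qquad X_j=\Lambda_j(X_{j-1}).
\]
Then $X_K=0$, and the last nonzero $X_j$ satisfies $BX_j=0$.
\end{lemma}

\begin{proof}
Let $p(\lambda)=\sum_jp_j\lambda^j$ and $C(\lambda)=\sum_jC_j\lambda^j$ be the determinant and the adjugate of $I-\lambda B$. Then $C_0=I$, and $C_K=0$ because the entries of $C$ have degree less than $K$. Comparing coefficients in $(I-\lambda B)C=pI$ and in Jacobi's formula $p'=-\tr(BC)$ gives, for $j\geq1$,
\[
C_j=BC_{j-1}+p_jI,\qquad jp_j=-\tr(BC_{j-1}).
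\]
Thus $jC_j=\Lambda_j(C_{j-1})$. So $X_j=j!\,C_j$, and $X_K=0$.

If $X_{j+1}=0$, then $(j+1)BX_j$ is a scalar matrix. It is also singular, so it is zero.
\end{proof}

\subsection{An equation as a kernel vector}

Order the monomials in $x_1,\dots,x_n$ by degree, breaking ties lexicographically.

\begin{lemma}\label{lem:eq}
Let $s\ge\max(n,17)$ and $M=s^4$. There is a nonzero integer polynomial
\[
A_{n,s}(\vy)=\sum_{\ve\in\{0,1\}^M}v_{\ve}\,\vy^{\ve}
\]
that vanishes on the first $M$ coefficients of every $n$-variate polynomial of circuit size at most $s$. Each $v_{\ve}$ has $2^{\poly(s)}$ bits. Its sign and any given bit can be computed from $n,s,\ve$ in space $\poly(s)$.
\end{lemma}

\begin{proof}
Put $g_0=1$ and $g_{-i}=x_i$ for $1\le i\le n$. For $j=1,\dots,s$, let
\[
g_j=\Bigl(\sum_{i=-n}^{j-1}z_{ij}\,g_i\Bigr)\Bigl(\sum_{i=-n}^{j-1}z'_{ij}\,g_i\Bigr).
\]
The tuple $\vz$ of all the new variables $z_{ij},z'_{ij}$ has length at most $4s^2$. By specializing them, a step can add, multiply or copy constants and earlier results. Hence every polynomial of size at most $s$ is $g_s(\vx,\alpha)$ for some complex vector $\alpha$. By induction, $g_j$ has individual degree at most $2^j$.

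Let $G_1,\dots,G_M\in\Z[\vz]$ be the first $M$ coefficients of $g_s$ as a polynomial in $\vx$. It suffices to find $v\neq0$ with $\sum_{\ve}v_{\ve}G^{\ve}=0$. Each product $G^{\ve}$ has individual degree at most $M2^s$. Since $M<2^s$, the number of monomials in $\vz$ obeying this bound is at most
\[
(M2^s+1)^{4s^2}\le 2^{8s^3}<2^M=:K.
\]
Let $B$ be the $K\times K$ integer matrix whose column $\ve$ lists the coefficients of these monomials in $G^{\ve}$, followed by zeros. It has a zero row, so it is singular. Take $v$ to be the first nonzero column of the last nonzero $X_j$ in Lemma~\ref{lem:kernel}. Then $v$ is integral and $Bv=0$, as required.

For the size and space bounds, we apply Observation~\ref{obs:rounds} to the following computation.
\begin{enumerate}
\item Expand $g_1,\dots,g_s$ in $O(s)$ rounds. Expand all the $G^{\ve}$, one factor at a time, in $O(M)$ more. This gives $B$.
\item In one round, write each $\Lambda_j$ with $1\le j<K$ as a $K^2\times K^2$ matrix. The coefficient of $X[a',b']$ in $\Lambda_j(X)[a,b]$ is $jB[a,a']\mathbf{1}_{b=b'}-B[b',a']\mathbf{1}_{a=b}$.
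\item For all $0\le j<K$ at once, pad the list $\Lambda_j,\dots,\Lambda_1$ to length $K$ with identity matrices. Halve the lists $M$ times by multiplying adjacent pairs. This takes $O(M)$ rounds.
\item In $O(1)$ rounds, apply these products to $I$ to get $X_0,\dots,X_{K-1}$, and scan for $v$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Completing the proof}

\EquationsTheorem*

\begin{proof}
Fix a polynomial $b=b(s)$ such that every $|v_{\ve}|$ in Lemma~\ref{lem:eq} has at most $2^b$ bits. Let $L$ consist of the tuples $(1^n,1^s,\ve,\sigma,i)$, with $s\ge\max(n,17)$, $\ve\in\{0,1\}^M$, $\sigma\in\{0,1\}$ and $i\in\{0,1\}^b$, for which $(-1)^\sigma v_{\ve}>0$ and bit number $\sum_{k=0}^{b-1}i_k2^k$ of $|v_{\ve}|$ is $1$. By the lemma, $L\in\PSPACE$. For fixed $n$ and $s$ these tuples have a common length, which is at most $s^c$ for an absolute integer constant $c\ge4$. Binary expansion gives
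\[
A_{n,s}(\vy)=\sum_{\ve,\sigma,i}L(1^n,1^s,\ve,\sigma,i)\,(1-2\sigma)\prod_{k=0}^{b-1}\bigl(1-i_k+i_k2^{2^k}\bigr)\prod_{k=1}^{M}(1-e_k+e_ky_k).
\]

Let $T(s)=s^c+\max_{t\le s^c}\size_L(t)$, and take a circuit of $O(T(s))$ NAND gates for the factor $L(\cdots)$. Give each gate $g$ a variable $u_g$, and let $a_g,a'_g$ be the variables or constants feeding it. On boolean inputs the factor equals
\[
\sum_{u\text{ boolean}}u_{\mathrm{out}}\prod_g\bigl(1-(u_g-1+a_ga'_g)^2\bigr),
\]
since only the true gate values survive the product. So $A_{n,s}$ is a boolean sum of a polynomial whose arity, size and degree are $O(T(s))$.

For large $n$, let $s(n)$ be the largest $s$ with $T(s)\le N$. We have $N\ge2^{\min(n,d)}=2^{n^{\Omega(1)}}$, whereas the hypothesis gives $T(n^k)\le2^{n^{o(1)}}$ for each fixed $k$. Hence $s(n)=n^{\omega(1)}$. Also $M\le T(s(n))\le N$, so the first $M$ monomials have degree at most $d$. Thus $A_N:=A_{n,s(n)}$ is an equation for size $s(n)$, and $\{A_N\}\in\VNP$.
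\end{proof}

\section{Lower Bounds from Hitting Set Generators}\label{sec:lb}

\MainTheorem*

\begin{proof}
For the first assertion, assume GRH, the existence of the generators, and $\VP=\VNP$. Then the conclusion of Theorem~\ref{thm:eq} fails for the $d$ of Definition~\ref{def:hsg}. Indeed, the equations $A_N$ would have size and degree at most $N^b$ for some $b$. For any $\{H_n\}\in\VP$ and all large $n$, every $H_n(\vx,\alpha)$ has size at most $s(n)$, so $A_N$ would vanish on all their coefficient vectors. Under the hypothesis of the last assertion, the conclusion of Theorem~\ref{thm:eq} fails as well, since it provides $\VNP$-natural proofs. In either case, there is a constant $\delta>0$ such that
\begin{equation}\label{eq:hard}
\size_L(t)>2^{t^\delta}\quad\text{for infinitely many }t.
\end{equation}
By Proposition~\ref{prop:alt}, fix an integer $a\geq1$ such that $L$ is decidable in space $O(t^a)$ and in alternating time $O(t^a)$.

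\paragraph{Threshold circuits.}
Let $h_m$ apply $L$ to the first $\lfloor(\log m)^{1/a}\rfloor$ of its $m$ input bits. This takes alternating time $O(\log m)$, so $\{h_m\}$ is in uniform $\NC^1$. Put $\varepsilon=\delta/(2a)$, and suppose that $\{h_m\}$ has uniform constant-depth threshold circuits of size $S\le\exp(\exp(\log^\varepsilon m))$ for all large $m$. Given $t$, set $m=2^{t^a}$. Then
\[
L(w)=h_m(w0^{m-t})\ \text{ for }w\in\{0,1\}^t,\qquad t\le q:=\log(S+m)\le 2^{O(t^{\delta/2})}.
\]

We claim that for each constant $k$ there is a boolean circuit $V_k(w,g)$ of size $\poly(q)$ that gives the value of gate $g$ on input $w0^{m-t}$, whenever $g$ has height at most $k$. For $k=0$, uniformity tells us which input bit or constant to return. The value of any other gate $g$ of height at most $k+1$ is determined by its label and the two numbers
\[
\#\{g':g'\text{ feeds }g\},\qquad \#\{g':g'\text{ feeds }g\text{ and }V_k(w,g')=1\}.
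\]
Each counts the satisfying assignments of a circuit of size $\poly(q)$ after some of its inputs are fixed to $(w,g)$. This is a $\#\PTIME$ function of that circuit's description and of $(w,g)$. By Proposition~\ref{prop:grh}, both numbers have circuits of size $\poly(q)$. This gives $V_{k+1}$ and proves the claim.

At the output gate we obtain $\size_L(t)\le\poly(q)\le2^{O(t^{\delta/2})}$, contradicting~\eqref{eq:hard}. Any $\ell(m)=o(1)$ is eventually below $\varepsilon$, so the second alternative holds.

\paragraph{Polylogarithmic space.}
Let $r=\lceil2/\delta\rceil$, and define
\[
L'=\bigl\{w10^j:\ w\in L\text{ and }|w|\le\lfloor\log(|w|+1+j)\rfloor^r\bigr\}.
\]
Then $L'\in\SPACE(\log^{ar}n)\subseteq\SPACE(\log^{\log^*n}n)$. For large $t$, the language $L$ at length $t$ is a restriction of $L'$ at length $2^{\lceil t^{1/r}\rceil}$. So $L'\in\PTIME/\mathsf{poly}$ would give $\size_L(t)\le2^{O(t^{\delta/2})}$, again contradicting~\eqref{eq:hard}. In particular $L'\notin\PTIME$.
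\end{proof}

\section{Annihilators of Other Explicit Maps}\label{sec:maps}

The same recurrence gives the $\VPSPACE$ bound for annihilators of $\VP$-explicit maps~\cite[Theorem~1.11]{CT}. Each coordinate of such a map has a small circuit, and the conclusion below is membership in $\VPSPACE$ as defined by Koiran and Perifel~\cite{KP09}.

\begin{proposition}
Let $G_1,\dots,G_{2m}\in\C[z_1,\dots,z_m]$ have degree at most $\Delta$ and size at most $s$, where $1\le m,\Delta\le s$. There are an integer polynomial $A(\vy,\vw)$ and a complex vector $\alpha$ such that $A(\vy,\alpha)$ is nonzero, has individual degree less than $2m\Delta$, and vanishes at $\vy=G$. The polynomial $A$ has $\poly(s)$ variables, and its degree and the bit lengths of its coefficients are $2^{\poly(s)}$. The bits of these coefficients are computable in space $\poly(s)$ from $\poly(s)$ bits of advice.
\end{proposition}

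\begin{proof}
Replace the constants $\alpha$ of the circuits by variables $\vw$, obtaining $\widehat G_i\in\Z[\vz,\vw]$. Put $D=2m\Delta$ and $K=D^{2m}$. For $\ve\in\{0,\dots,D-1\}^{2m}$, the product $G^{\ve}$ has degree at most $D(D-1)$. There are $(D^2-D+1)^m<K$ monomials in $\vz$ of individual degree at most $D(D-1)$. List their coefficients in $\widehat G^{\ve}$, followed by zeros, as column $\ve$ of a $K\times K$ matrix $B(\vw)$. Then $B(\alpha)$ is singular, and its kernel vectors are coefficient vectors of annihilators of $G$.

Run the recurrence of Lemma~\ref{lem:kernel} over $\Z[\vw]$. It has no divisions, so it commutes with setting $\vw=\alpha$. The advice consists of the circuits for the $\widehat G_i$, the last $j$ with $X_j(\alpha)\ne0$, and the index of a nonzero column of $X_j(\alpha)$. Let $v(\vw)$ be that column of $X_j(\vw)$, and put $A=\sum_{\ve}v_{\ve}(\vw)\vy^{\ve}$. Expanding the circuits and then proceeding as in Lemma~\ref{lem:eq} computes $A$ in $\poly(s)$ rounds. Degrees at most double in each round, so all the polynomials involved fit in tables.
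\end{proof}

\end{document}
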